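\documentclass{amsart}

\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\ol}{\overline}
\newcommand{\tw}{\mathbin{\tilde\wedge}}
\newcommand{\twt}{\tilde\wedge^2}
\newcommand{\dt}[2]{\langle #1,#2\rangle}

\begin{document}

\title[functional equations of dilogarithms without $K$-theory]
{multivariable functional equations of dilogarithms without $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
De Jeu showed that all functional equations of the Bloch-Wigner dilogarithm
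with rational arguments, in any number of variables, come from the 5-term and
2-term relations. His proof depends on Suslin's description of $K_3$ of a
field. We give a self-contained elementary proof, for the same base fields and
coefficients and without discarding torsion. Its main tools are division with
remainder and a dimension count for pairs of polynomials. The argument also
applies to equations involving complex conjugation, and to the dilogarithms of
Rogers and Coleman.
\end{abstract}

\subjclass[2020]{Primary: 11G55; secondary: 19D45}
\keywords{Dilogarithm, 5-term relation, Bloch group, cross-ratio, homotopy invariance}

\maketitle

\section{Introduction}

The Bloch-Wigner dilogarithm is the real analytic function $D$ on
$\C\setminus\{0,1\}$ that vanishes at real arguments and has differential
\begin{equation}\label{dD}
 \dd D(z)=\log|z|\,\dd\arg(1-z)-\log|1-z|\,\dd\arg(z).
\end{equation}
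It satisfies the 2-term relation $D(x)+D(x^{-1})=0$ and the 5-term relation
\[
 D(x)-D(y)+D\Bigl(\frac yx\Bigr)+D\Bigl(\frac{1-x}{1-y}\Bigr)
 -D\Bigl(\frac{1-x^{-1}}{1-y^{-1}}\Bigr)=0 .
\]

Suppose that $\sum_j a_jD(f_j)$ is constant, where the $f_j$ are rational
functions. Is this a formal consequence of those two relations? For $f_j$ in
$\C(t)$ one can show that it is by lowering the degrees of the $f_j$, using
that polynomials split into linear factors (see
\cite[Proposition~4(ii)]{Zag07}, and also \cite{DP82} and \cite[\S4]{Woj91}).
With several variables, the coefficient field for the last variable is no
longer algebraically closed. De Jeu \cite[Proposition~2.4]{dJ20} nevertheless
obtained a positive answer for $f_j$ in $k(t_1,\dots,t_n)$, with $k$ any
subfield of $\C$ and the $a_j$ in any subgroup of $\C$. We state his theorem as
Proposition~\ref{main}, and its variants as Propositions~\ref{conj}
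and~\ref{others}. All three are proved in Section~\ref{proofs}.

The difficult ingredient in \cite{dJ20} is that a field $F$ has the same Bloch
group as $F(t)$ \cite[Corollary~5.6]{Sus90}. This is obtained from Suslin's
exact sequence relating the Bloch group to $K_3$ \cite[Theorem~5.2]{Sus90},
which rests on the homology of general linear groups, together with the
localisation sequences of Quillen and Milnor for $F(t)$. It then has to be
transferred to a modified Bloch group. We know of no earlier proof of de Jeu's
theorem, or of this ingredient, that avoids $K_3$.

We replace all of this by a direct argument (Proposition~\ref{alg}). We write
the arguments of the dilogarithm as cross-ratios of four vectors in $F[t]^2$,
and use induction on the largest degree of their six determinants. With this
measure of size, the 5-term relation both produces simple generators at each
level and supplies the relations among them. As in \cite{dJ20} and
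\cite{Zag07}, differentiation turns a functional equation into an algebraic
condition. We do this in all variables at once, with one lemma for all the
dilogarithms, so the resultants, tame symbols and monodromy computations of
\cite{dJ20} are not needed either.

The induction is modelled on the computation of $K_2(F(t))$ by Milnor and Tate
\cite[\S2]{Mil70}, from which the shape of our generators also comes. The
closest earlier work is that of Rudenko \cite[\S4]{Rud21}. Working modulo
torsion, he describes the graded pieces of a degree filtration on the
pre-Bloch group of $F(t)$ by means of the same generators, but he deduces this
description from Suslin's theorem. What we add is the filtration by
determinants and the direct proofs of Lemmas~\ref{generators}
and~\ref{relations}. The use of cross-ratios is classical (see \cite{DS82}).
Lemma~\ref{height}(b) is a polynomial form of Thue's lemma, and subdividing at
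a short vector is familiar from modular symbols \cite{AR79}. The independence
of logarithms used in Lemma~\ref{logs} goes back to Ostrowski \cite{Ost46}.

\section{The results}\label{results}

We keep the conventions of \cite{dJ20}. For a field $F$, put
$F^\flat=F\setminus\{0,1\}$. In the free Abelian group $\Z[F^\flat]$, let
$R_{5,2}(F)$ be generated by all $[x]+[x^{-1}]$ and all
\[
 \rho(x,y)=[x]-[y]+\Bigl[\frac yx\Bigr]+\Bigl[\frac{1-x}{1-y}\Bigr]
 -\Bigl[\frac{1-x^{-1}}{1-y^{-1}}\Bigr]\qquad(x\ne y).
\]
Let $\twt F^*$ be the quotient of $F^*\otimes F^*$ by the subgroup generated by
all $(-x)\otimes x$, and define $\partial:\Z[F^\flat]\to\twt F^*$ by
$\partial[x]=x\tw(1-x)$. All tensor products are over~$\Z$. A torsion-free
Abelian group $A$ is flat, so $AR_{5,2}(F)=A\otimes R_{5,2}(F)$ is a subgroup
of $A[F^\flat]=A\otimes\Z[F^\flat]$. Maps keep their names after tensoring
with~$A$.

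For $K=F(t_1,\dots,t_n)$, taking leading coefficients in the lexicographic
order gives a retraction $\lc:K^*\to F^*$. It exhibits $A\otimes\twt F^*$ as a
direct summand of $A\otimes\twt K^*$.

Given $b$ in $F\cup\{\infty\}$ and $c$ in $F^\flat$, the specialisation
$\spec_{b,c}:\Z[F(t)^\flat]\to\Z[F^\flat]$ sends $[f]$ to $[f(b)]$, where
degenerate values are read as
\begin{equation}\label{convention}
 [1]=0,\qquad [0]=[c]+[1-c],\qquad [\infty]=-[c]-[1-c].
\end{equation}
In several variables one may specialise any one of them, regarding the others
as part of the base field. An \emph{iterated specialisation} of $\alpha$ in
$A[K^\flat]$ is the result of at most $n$ such steps, with arbitrary $b$ and
$c$ at each step. Call a point $P$ \emph{admissible} for
$\alpha=\sum_ja_j[f_j]$ if every $f_j$ is defined at $P$ and $f_j(P)\ne0,1$.
For an admissible $P$ in $F^n$, substituting the coordinates one at a time
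shows that $\alpha(P)=\sum_ja_j[f_j(P)]$ is an iterated specialisation.

We write $D(\alpha)$ for the function $\sum_ja_jD(f_j)$ on the admissible
points, and likewise for other dilogarithms. The main theorem is as follows.

\begin{proposition}[{\cite[Proposition~2.4]{dJ20}}]\label{main}
Let $K=k(t_1,\dots,t_n)$ for a subfield $k$ of $\C$, and let $\alpha$ be in
$A[K^\flat]$ for a subgroup $A$ of $\C$. Suppose that $D(\alpha)$ is constant
on the admissible points of $\C^n$. Then $\partial(\alpha)$ lies in
$A\otimes\twt k^*$, and every iterated specialisation of $\alpha$ is congruent
to $\alpha$ modulo $AR_{5,2}(K)$. This includes $\alpha(P)$ for every
admissible $P$ in $k^n$.
\end{proposition}

In the next statement, complex conjugation acts on the functions but not on the
coefficient group $A$.

\begin{proposition}[{\cite[Propositions~2.6 and~2.8]{dJ20}}]\label{conj}
Let $k=\ol k$ be a conjugation-stable subfield of $\C$, and $A$ a subgroup
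of $\C$.
\begin{itemize}
\item[(a)]
Let $K=k(t_1,\dots,t_n)$ with $\ol t_i=t_i$. Suppose that $\alpha$ is in
$A[K^\flat]$ and $D(\alpha)$ is constant on the admissible points of $\R^n$.
Then $\partial(\alpha)$ differs from a conjugation-invariant element by an
element of $A\otimes\twt k^*$, and $\alpha-\ol\alpha$ is congruent modulo
$AR_{5,2}(K)$ to each of its iterated specialisations.
\item[(b)]
Let $K=k(z_1,\ol z_1,\dots,z_n,\ol z_n)$, a rational function field in $2n$
variables. Suppose that $\alpha$ is in $A[K^\flat]$ and $D(\alpha)$ is constant
on the admissible points of $\C^n$. Then $\partial(\alpha-\ol\alpha)$ lies in
$A\otimes\twt k^*$, and $\alpha-\ol\alpha$ is congruent modulo $AR_{5,2}(K)$ to
$\alpha(P)-\ol{\alpha(P)}$ for every admissible $P$ in $k^n$.
\end{itemize}
\end{proposition}

Finally, let $L$ be the Rogers dilogarithm on $\R^\flat$ \cite[p.~23]{Zag07},
and $D_p$ Coleman's dilogarithm on $\C_p^\flat$ for a branch $\log_p$ of the
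logarithm \cite{Col82}. All we use is that they are locally analytic, with
\begin{equation}\label{dL}
\begin{aligned}
 2\,\dd L(x)&=\log|x|\dlog(1-x)-\log|1-x|\dlog x,\\
 2\,\dd D_p(x)&=\log_p(x)\dlog(1-x)-\log_p(1-x)\dlog x,
\end{aligned}
\end{equation}
where $\dlog f=\dd f/f$.

\begin{proposition}[{cf.\ \cite[Propositions~2.9 and~2.10]{dJ20}}]\label{others}
The conclusions of Proposition~\ref{main} hold for $\alpha$ in
$A[k(t_1,\dots,t_n)^\flat]$ in each of the following cases.
\begin{itemize}
\item[(a)] $k\subseteq\R$, $A\subseteq\C$, and $L(\alpha)$ is locally constant
on the admissible points of~$\R^n$.
\item[(b)] $k\subseteq\C_p$, $A\subseteq\C_p$, and $D_p(\alpha)$ is constant on
the admissible points of~$\C_p^n$.
\end{itemize}
\end{proposition}

\begin{remark}
In \cite{dJ20} the hypothesis in (a) is phrased as constancy modulo
$\frac{\pi^2}2A$. That implies local constancy when $A$ is countable, but is no
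condition at all when $A=\R$, and it is local constancy that is used in the
proof there. The formula in \cite[Proposition~2.10]{dJ20} comparing two
branches of $D_p$ is a separate computation, which we do not revisit.
\end{remark}

\section{The proofs}\label{proofs}

We start with some formal identities. The first two parts of the lemma are due
to Suslin \cite[\S1]{Sus90} and the third to de Jeu \cite[\S2]{dJ20}. We
include their proofs.

\begin{lemma}\label{basic}
Let $F$ be a field with at least three elements.
\begin{itemize}
\item[(a)] The map $\partial$ vanishes on $R_{5,2}(F)$.
\item[(b)] The class $C$ of $[x]+[1-x]$ modulo $R_{5,2}(F)$ is the same for all
$x$ in $F^\flat$, and $3C=0$.
\item[(c)] Every $\spec_{b,c}$ maps $R_{5,2}(F(t))$ into $R_{5,2}(F)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Expanding $(-xy)\tw xy=0$ shows that $\tw$ is antisymmetric. We have
$\partial([x]+[x^{-1}])=x\tw(-x)=0$. With $f=y/x$, $g=(1-x)/(1-y)$ and $e=x-y$,
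the last three terms of $\rho(x,y)$ are mapped to
\[
 f\tw\frac ex+g\tw\frac e{1-y}-fg\tw\frac e{x(1-y)}
 =f\tw(1-y)+g\tw x=\partial[y]-\partial[x].
\]

(b) We have $\rho(x,y)-\rho(1-y,1-x)=[x]+[1-x]-[y]-[1-y]$. If we add the
expressions for $C$ given by $x$, $x^{-1}$ and $(1-x)^{-1}$, then the six
arguments form three pairs of inverses.

(c) By (b) and \eqref{convention}, the identities $[z]+[z^{-1}]=0$ and
$[z]+[1-z]=C$ hold modulo $R_{5,2}(F)$ for all $z$ in $F\cup\{\infty\}$. This
deals with the 2-term relations. It also shows that the class $s(x,y)$ of
$\spec_{b,c}\rho(x,y)$ satisfies
\[
 s(x,y)=-s(y,x)=-s(x^{-1},y^{-1})=s(1-y,1-x).
\]
If $x(b)$ and $y(b)$ are both in $F^\flat$, then $\rho(x,y)$ specialises to
$\rho(x(b),y(b))$, or to~$0$ if they are equal. Otherwise the symmetries let us
assume $x(b)=1$. The first three terms of $\rho(x,y)$ then contribute $0$. The
last two cancel, because at $b$ their arguments have ratio $1$ if $y(b)=1$, and
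both vanish if $y(b)\ne1$.
\end{proof}

For $K=F(t_1,\dots,t_n)$, the group $K^*/F^*$ is free Abelian on the classes of
the irreducible polynomials, so its exterior square is free as well. Define
\[
 \delta=\delta_{K/F}:\Z[K^\flat]\to{\textstyle\bigwedge^2}(K^*/F^*),
 \qquad [f]\mapsto f\wedge(1-f).
\]
This map factors through $\partial$, and it vanishes on
$\Z[F^\flat]+R_{5,2}(K)$. Our algebraic result is that this is the whole kernel.

\begin{proposition}\label{alg}
Let $F$ be a field with at least three elements, $K=F(t_1,\dots,t_n)$, and $A$
a torsion-free Abelian group. If $\alpha$ in $A[K^\flat]$ satisfies
$\delta(\alpha)=0$, then $\alpha$ lies in $A[F^\flat]+AR_{5,2}(K)$. Moreover,
$\partial(\alpha)$ lies in $A\otimes\twt F^*$, and $\alpha-\alpha'$ lies in
$AR_{5,2}(K)$ for every iterated specialisation $\alpha'$ of $\alpha$.
\end{proposition}

The essential case is $K=F(t)$ and $A=\Z$, where we must show that $\delta$ is
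injective on
\[
 M=\Z[F(t)^\flat]\big/\bigl(\Z[F^\flat]+R_{5,2}(F(t))\bigr).
\]
In $M$ we have $[f^{-1}]=[1-f]=-[f]$ by Lemma~\ref{basic}(b), and we put
$[1]=0$.

Write $\dt uv$ for the determinant of two vectors in $F[t]^2$, and recall that
\begin{equation}\label{plucker}
 \dt{v_1}{v_2}\dt{v_3}{v_4}
 =\dt{v_1}{v_3}\dt{v_2}{v_4}-\dt{v_1}{v_4}\dt{v_2}{v_3}.
\end{equation}
The \emph{symbol} of a quadruple of non-zero vectors in $F[t]^2$ is the element
\[
 \{v_1,v_2,v_3,v_4\}
 =\Bigl[\frac{\dt{v_1}{v_3}\dt{v_2}{v_4}}{\dt{v_1}{v_4}\dt{v_2}{v_3}}\Bigr]
\]
of $M$, taken to be $0$ if two of the vectors are proportional over $F(t)$. It
depends only on the four points of the projective line, up to projective
transformations. Swapping two adjacent vectors changes its sign, because the
cross-ratio $f$ becomes $f^{-1}$ or $1-f$. For any non-zero $u$ in $F[t]^2$ we
have
\begin{equation}\label{insert}
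\begin{split}
 \{v_1,v_2,v_3,v_4\}={}&\{u,v_2,v_3,v_4\}+\{v_1,u,v_3,v_4\}\\
 &+\{v_1,v_2,u,v_4\}+\{v_1,v_2,v_3,u\}.
\end{split}
\end{equation}
Indeed, if the five points are distinct, we may move $v_1,v_2,v_3,v_4,u$ to
$\infty,0,1,y,x$, and then this reads
$[y]=-\bigl[\frac{1-x^{-1}}{1-y^{-1}}\bigr]+\bigl[\frac{1-x}{1-y}\bigr]
+\bigl[\frac yx\bigr]+[x]$. If two points coincide, then three terms vanish and
the other two cancel. We refer to \eqref{insert} as \emph{inserting}~$u$.

Let $M_d$ be generated by the symbols of those quadruples whose six
determinants all have degree at most $d$. Then $M_0=0$. For non-zero
polynomials $f$ and $g$ of degree at most $d$,
\begin{equation}\label{quotient}
 [f/g]=\{(1,0),(0,1),(1,1),(f,g)\}\in M_d ,
\end{equation}
so $M$ is the union of the $M_d$.

Fix $d\ge1$, and let $\equiv$ denote congruence modulo $M_{d-1}$. Call a
polynomial \emph{small} if its degree is less than $d$ (with
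$\deg0=-\infty$), and \emph{large} if its degree equals $d$. Let $S$ be the
set of non-zero small polynomials.

\begin{lemma}\label{height}
Suppose that $\dt{v_1}{v_2}$ is large. For $u$ in $F[t]^2$ put
\[
 h(u)=\max(\deg\dt{v_1}u,\deg\dt{v_2}u).
\]
\begin{itemize}
\item[(a)] For all $u$ and $u'$ we have $\deg\dt u{u'}\le h(u)+h(u')-d$.
\item[(b)] There is a non-zero $w$ in $F[t]^2$ with $h(w)\le d/2$.
\item[(c)] If $u$, $u'$ and $w$ are non-zero and $h(u),h(u'),h(w)<d$, then
\[
 \{v_1,v_2,u,u'\}\equiv\{v_1,v_2,u,w\}-\{v_1,v_2,u',w\}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{plucker}. The endomorphism
$w\mapsto(\dt{v_1}w,\dt{v_2}w)$ of $F[t]^2$ has determinant $\dt{v_1}{v_2}$, so
its image has codimension $d$ over $F$. The pairs of polynomials of degree at
most $d/2$ form a space of dimension $2\lfloor d/2\rfloor+2>d$, which must meet
this image non-trivially. This proves (b). For (c), insert $w$. The terms
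$\{w,v_2,u,u'\}$ and $\{v_1,w,u,u'\}$ lie in $M_{d-1}$ by (a).
\end{proof}

Let $p$ be a monic irreducible polynomial of degree $d$. For $x$ and $y$ in $S$,
let $x*y$ be the remainder of $xy$ on division by $p$. Thus $(S,*)$ is the
group $(F[t]/(p))^*$. Put
\[
 \phi_p(x,y)=\Bigl[\frac{xy}{x*y}\Bigr]\in M.
\]
Take $v_1=(1,0)$ and $v_2=(x,p)$ in Lemma~\ref{height}. A vector $u=(r,y)$ has
$\dt{v_1}u=y$ and $\dt{v_2}u=xy-pr$. Hence the non-zero $u$ with $h(u)<d$ are
exactly the vectors $u_y=((xy-x*y)/p,\,y)$ with $y$ in $S$. Part (c) of the
lemma, with $w=u_1$, gives
\begin{equation}\label{key}
 \{v_1,v_2,u_y,u_z\}=\Bigl[\frac{y\,(x*z)}{z\,(x*y)}\Bigr]
 \equiv\phi_p(x,y)-\phi_p(x,z)
\end{equation}
for all $x$, $y$ and $z$ in $S$. Both of the next two lemmas rest on this
congruence.

\begin{lemma}\label{generators}
Let $N$ be the subgroup of $M$ generated by $M_{d-1}$, the $\phi_p(x,y)$ and
the $[p/q]$, where $p$ and $q$ are monic irreducibles of degree $d$, and $x$
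and $y$ are in $S$. Then $M_d\subseteq N$.
\end{lemma}

\begin{proof}
Consider a quadruple $(v_1,v_2,v_3,v_4)$ whose determinants have degree at
most~$d$. We may assume that none of them is zero and at least one is large.

\emph{Case 1: only one determinant is large}, say $a=\dt{v_1}{v_2}$.
If the coordinates of $v_1$, or those of $v_2$, have a non-constant common
factor, then dividing by it shows that the symbol is in $M_{d-1}$. Otherwise,
after scaling $v_2$ by a constant and applying an element of
$\mathrm{SL}_2(F[t])$, we have $v_1=(1,0)$ and $v_2=(x,a)$ with $a$ monic and
$x$ in $S$. If $a$ is irreducible, then the symbol is in $N$ by \eqref{key}.

If not, write $a=a_1a_2$ with $1\le\deg a_1\le d/2$. By
Lemma~\ref{height}(b) and~(c) we may assume $h(v_4)\le d/2$, and then
$\deg\dt{v_3}{v_4}<d/2$ by~(a). Replace $v_2$ with $(x,a_2)$, and multiply the
first coordinates of $v_3$ and $v_4$ by $a_1$. This divides $\dt{v_1}{v_2}$ by
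$a_1$, multiplies $\dt{v_3}{v_4}$ by $a_1$, and preserves the four determinants
in the cross-ratio. All six are now small, so the symbol is in $M_{d-1}$.

It follows that $[a/a']$ is in $N$ for all monic $a\ne a'$ of degree $d$. For
if they are not both irreducible, we may assume $a'=xy$ with $x$ and $y$ in
$S$, and Case~1 applies to
\[
 \Bigl[\frac a{xy}\Bigr]=\Bigl[\frac{xy}{xy-a}\Bigr]
 =\{(1,0),(x,a),(1,y),(0,1)\}.
\]

\emph{Case 2: the determinants involving $v_4$ are small.}
We use induction on the number of large determinants. By Case~1 we may assume
there are at least two. After permuting $v_1,v_2,v_3$ and scaling by constants,
$a=\dt{v_1}{v_2}$ and $a'=\dt{v_1}{v_3}$ are large and monic. Insert
$u=v_2-v_3$. Both $\dt{v_1}u=a-a'$ and $\dt u{v_4}$ are small, while
$\dt u{v_2}=\dt u{v_3}=\dt{v_2}{v_3}$. So $(v_1,u,v_3,v_4)$ and
$(v_1,v_2,u,v_4)$ each have one large determinant fewer, and their symbols are
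in $N$ by induction. The other two terms, when they are not zero by convention,
are
\[
 \{u,v_2,v_3,v_4\}=\Bigl[\frac{\dt{v_2}{v_4}}{\dt u{v_4}}\Bigr],
 \qquad
 \{v_1,v_2,v_3,u\}=\Bigl[\frac{a'}{a'-a}\Bigr]=\Bigl[\frac a{a'}\Bigr].
\]
The first is in $M_{d-1}$ by \eqref{quotient}, and we have just seen that the
second is in $N$.

\emph{Case 3: the general case.}
Say $\dt{v_1}{v_2}$ is large, and take $w$ as in Lemma~\ref{height}(b). Since
$h(v_i)\le d$ for all four $i$, every $\dt{v_i}w$ is small by
Lemma~\ref{height}(a). Inserting $w$ therefore reduces us to Case~2.
\end{proof}

\begin{lemma}\label{relations}
Let $p$ be a monic irreducible of degree $d$, let $x_i$ and $y_i$ be in $S$,
and let $m_i$ be integers. If $g=\prod_i\bigl(x_iy_i/(x_i*y_i)\bigr)^{m_i}$ is
in $F^*$, then $\sum_im_i\phi_p(x_i,y_i)\equiv0$.
\end{lemma}

\begin{proof}
Replacing $y$ with $y*z$ in \eqref{key} gives
\[
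 \Bigl[\frac{(x*z)(y*z)}{z\,(x*y*z)}\Bigr]\equiv\phi_p(x,y*z)-\phi_p(x,z).
\]
The left-hand side is symmetric in $x$ and $y$, so
\[
 \phi_p(x,y*z)+\phi_p(y,z)\equiv\phi_p(y,x*z)+\phi_p(x,z).
\]
This says that the commutative operation
\[
 (x,\mu)(y,\nu)=(x*y,\ \mu+\nu+\phi_p(x,y))
\]
on $E=S\times(M/M_{d-1})$ satisfies $e(e'e'')=e'(ee'')$. Hence it is
associative, and $E$ is an Abelian group with identity $(1,0)$.

Let $U$ be the subgroup of $F(t)^*$ generated by $S$. It is the product of
$F^*$ and the free Abelian group on the small monic irreducibles. If $xy$ is in
$S$ for $x$ and $y$ in $S$, then $\phi_p(x,y)=[1]=0$, so $(x,0)(y,0)=(xy,0)$.
There is therefore a homomorphism $\sigma:U\to E$ with $\sigma(x)=(x,0)$ for
constants and for small monic irreducibles, and by factorisation this formula
holds for all $x$ in $S$. Consequently $\sigma(xy/(x*y))=(1,\phi_p(x,y))$ for
all $x$ and $y$ in $S$, and
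\[
 \sigma(g)=\Bigl(1,\ \sum_im_i\phi_p(x_i,y_i)\Bigr).
\]
But $g$ is a constant that is congruent to $1$ modulo $p$, so $g=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{alg}]
First let $n=1$ and $A=\Z$. It suffices to show that any $\xi$ in $M_d$ with
$d\ge1$ and $\delta(\xi)=0$ lies in $M_{d-1}$. With $U$ as above, let
$W=\bigwedge^2(U/F^*)$. By \eqref{plucker}, $W$ contains $\delta(M_{d-1})$.
For distinct monic irreducibles $p$ and $q$ of degree $d$, and $x$ and $y$ in
$S$, the polynomials $q-p$ and $(xy-x*y)/p$ are small. Modulo $W$ we have
\[
 \delta[p/q]=q\wedge p+\frac pq\wedge(q-p),
 \qquad
 \delta\phi_p(x,y)=\frac{xy}{x*y}\wedge p .
\]
By Lemma~\ref{generators} we can write
$\xi\equiv\sum m_{p,q}[p/q]+\sum_p\xi_p$, where each unordered pair $p\ne q$
occurs at most once and $\xi_p$ is an integral combination of values of
$\phi_p$. The coefficient of $q\wedge p$ in $\delta(\xi)$ is $m_{p,q}$, so all
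$m_{p,q}$ vanish. It follows that $\sum_pg_p\wedge p$ is in $W$, where $g_p$ in
$U$ is the product attached to $\xi_p$ as in Lemma~\ref{relations}. The monic
irreducibles form a basis of $F(t)^*/F^*$, so every $g_p$ is in $F^*$. By that
lemma every $\xi_p\equiv0$, and hence $\xi\equiv0$.

Next let $n>1$ and $A=\Z$, and put $F'=F(t_1,\dots,t_{n-1})$. As
$\delta_{K/F'}(\alpha)=0$, the case of one variable shows that $\alpha$ is
congruent modulo $R_{5,2}(K)$ to some $\beta$ in $\Z[(F')^\flat]$. Then
$\delta_{K/F}(\beta)=0$. Because $(F')^*/F^*$ is a direct summand of $K^*/F^*$,
also $\delta_{F'/F}(\beta)=0$. By induction on $n$, the kernel of
$\delta_{K/F}$ is $\Z[F^\flat]+R_{5,2}(K)$.

For general $A$, flatness now gives $\alpha=\beta+\gamma$ with $\beta$ in
$A[F^\flat]$ and $\gamma$ in $AR_{5,2}(K)$. By Lemma~\ref{basic}(a),
$\partial(\alpha)=\partial(\beta)$ is in $A\otimes\twt F^*$. Any sequence of
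specialisations fixes $\beta$, and by Lemma~\ref{basic}(c) it takes $\gamma$ to
some $\gamma'$ in $AR_{5,2}(K)$. So $\alpha-\alpha'=\gamma-\gamma'$ is in
$AR_{5,2}(K)$.
\end{proof}

It remains to obtain the condition $\delta(\alpha)=0$ from a functional
equation. From now on $t$ stands for $(t_1,\dots,t_n)$.

\begin{lemma}\label{logs}
Let $\Omega$ be a field of characteristic zero with a subfield $k$ and an
additive subgroup $A$, and let $P$ be in $\Omega^n$. For finitely many $j$, let
$a_j$ be in $A$, let $f_j$ and $g_j$ in $k(t)$ be defined and non-zero at $P$,
and let $\lambda_j$ in $\Omega[[t-P]]$ satisfy $\dd\lambda_j=\dlog f_j$. If
$\sum_ja_j\lambda_j\dlog g_j=0$, then $\sum_ja_j\otimes(f_j\wedge g_j)=0$ in
$A\otimes\bigwedge^2(k(t)^*/k^*)$.
\end{lemma}

\begin{proof}
Let $q_1,\dots,q_r$ be the irreducibles of $k[t]$, up to constant factors, that
occur in the $f_j$ and $g_j$. They do not vanish at $P$, so we can put
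$\ell_i=\log(q_i/q_i(P))$ in $\Omega[[t-P]]$. We work in the fraction field of
this ring, which contains $\Omega(t)$.

We claim that a sum $\sum_ic_i\ell_i$ with $c_i$ in $\Omega(t)$ lies in
$\Omega(t)$ only if all $c_i$ vanish. Otherwise take a counterexample with the
fewest non-zero $c_i$, renumbered and scaled so that $c_1=1$. Each partial
derivative gives such a relation with fewer terms, so all $c_i$ are constants.
Then $\sum_ic_i\dlog q_i$ is the differential of a rational function. The $q_i$
remain pairwise coprime over $\Omega$, so this form has a pole of order exactly
one along each irreducible factor of $q_1$ over $\Omega$. That is impossible,
because a pole of order $e\ge1$ of a function gives a pole of order $e+1$ of
its differential.

Put $m_{il}=\sum_ja_j\ord_{q_i}(f_j)\ord_{q_l}(g_j)$. Each $\lambda_j$ differs
from $\sum_i\ord_{q_i}(f_j)\ell_i$ by a constant, so by hypothesis the form
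$\sum_i\ell_i\sum_lm_{il}\dlog q_l$ has rational coefficients. By the claim,
$\sum_lm_{il}\dlog q_l=0$ for every $i$. Thus $\sum_lm_{il}\ell_l$ is constant,
and the claim shows that all $m_{il}$ vanish. The element in the statement is
$\sum_{i,l}m_{il}\otimes(q_i\wedge q_l)$, so it is zero.
\end{proof}

In the remaining proofs we write $\alpha=\sum_ja_j[f_j]$ and $g_j=1-f_j$.

\begin{proof}[Proof of Proposition~\ref{main}]
By \eqref{dD}, the part of type $(1,0)$ of the equation
$4i\,\dd D(\alpha)=0$ is
\[
 \sum_ja_j\bigl(\log|f_j|^2\dlog g_j-\log|g_j|^2\dlog f_j\bigr)=0 .
\]
Expand this at an admissible point $P$ of $\C^n$ as a power series in $t-P$ and
$\ol t-\ol P$, and set the second group of variables equal to zero. This
replaces each $\log|f|^2$ with $\log|f(P)|^2+\log(f/f(P))$, whose differential
is $\dlog f$. Lemma~\ref{logs} gives
\[
 2\delta(\alpha)=\sum_ja_j\otimes(f_j\wedge g_j-g_j\wedge f_j)=0 .
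\]
The group $A\otimes\bigwedge^2(K^*/k^*)$ is a direct sum of copies of $A$, so it
is torsion-free. Hence $\delta(\alpha)=0$, and Proposition~\ref{alg} gives all
the assertions.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{conj}]
In both cases \eqref{dD} gives
\[
 0=4i\,\dd D(\alpha)=\sum_ja_j\bigl(\log(f_j\ol f_j)\dlog(g_j/\ol g_j)
 -\log(g_j\ol g_j)\dlog(f_j/\ol f_j)\bigr).
\]
Expand this at an admissible point, in the $n$ variables $t_i$ for (a) and in
the $2n$ variables $z_i,\ol z_i$ for (b). Since
\[
 (f\ol f)\wedge(g/\ol g)-(g\ol g)\wedge(f/\ol f)
 =2(f\wedge g-\ol f\wedge\ol g),
\]
Lemma~\ref{logs} yields $2\delta(\alpha-\ol\alpha)=0$, so
Proposition~\ref{alg} applies to $\alpha-\ol\alpha$. This proves everything
except the first assertion of (a). For that, note that in case (a) the
projection $\lc$ onto $A\otimes\twt k^*$ commutes with conjugation and fixes
$\partial(\alpha-\ol\alpha)$. Therefore
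$\partial(\alpha)-\lc\partial(\alpha)$ is invariant under conjugation.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{others}]
Expand $\dd L(\alpha)=0$ or $\dd D_p(\alpha)=0$ at an admissible point, using
\eqref{dL}. Lemma~\ref{logs}, with $\Omega=\C$ or $\C_p$, gives
$2\delta(\alpha)=0$. As before $\delta(\alpha)=0$, and Proposition~\ref{alg}
applies.
\end{proof}

\end{document}
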